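\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Majorization and R\'enyi Entropy Inequalities\\ via an Exchange Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the majorization inequality of Madiman, Wang and Woo
for sums of independent $\#$-log-concave random variables. An extremal function stays extremal
after a Metropolis step, and finitely many such steps make it a function of the squeezed sum.
Their second inequality, for weighted binomial sums, is obtained from a dimension count for
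Proctor's operator.
\end{abstract}

\section{Introduction}\label{sec:intro}

Since Erd\H{o}s \cite{Erd45} treated the Littlewood--Offord problem with Sperner's theorem,
a standard way to show that a sum of independent random variables is spread out has been to view
its level sets as antichains. Madiman, Wang and Woo \cite{MWW19} used the strong Sperner property
in this way to compare entire distributions, and derived R\'enyi entropy inequalities from the
comparison. Their main theorem has since been applied to the Littlewood--Offord problem for
log-concave distributions \cite{MM25}. The purpose of this note is to prove it directly,
with no input from the theory of posets.

Two definitions are needed for the statement. As in \cite{MWW19}, random variables have finite
support unless we say otherwise.

\begin{defn}
Let $X$ have support $\xi(0)<\dots<\xi(n)$. Its \emph{squeezed rearrangement} $X^{\#}$ has the mass
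function $f(r)=\PP(X=\xi(r))$ for $0\le r\le n$, with $f=0$ elsewhere on $\Z$.
We call $X$ \emph{$\#$-log-concave} if $f(r)^2\ge f(r-1)f(r+1)$ for all $r$.
\end{defn}

\begin{defn}
We write $X\prec Y$, and say that $X$ is \emph{majorized} by $Y$, if for every $k$ the $k$ largest
point masses of $X$ add up to at most the $k$ largest point masses of $Y$, both lists being padded
with zeros. Equivalently, for each finite set $A\subset\R$ there is a set $C$ with
\begin{align}\label{eq:maj}
|C|\le |A| \qquad\text{and}\qquad \PP(X\in A)\le \PP(Y\in C).
\end{align}
\end{defn}

The main theorem says that closing the gaps in the supports concentrates the sum.

\begin{thm}[\cite{MWW19}]\label{thm:main1}
For independent $\#$-log-concave random variables $X_1,\dots,X_N$ on $\Z$,
\begin{align*}
X_1+\dots+X_N\prec X_1^{\#}+\dots+X_N^{\#},
\end{align*}
where the summands on the right are also independent.
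\end{thm}

The left side is a strictly increasing function of $(X_1^{\#},\dots,X_N^{\#})$.
Among all strictly increasing functions, we take one that is most likely to land in a given set $A$.
A one-line averaging argument shows that it remains optimal when composed with the map that
transfers a unit from one coordinate to another. Enough transfers erase everything about a point
except the sum of its coordinates, and this proves the theorem.

The second result of \cite{MWW19} extends Stanley's solution \cite{Sta80} of the
Erd\H{o}s--Moser problem from Bernoulli to binomial variables.

\begin{thm}[\cite{MWW19}]\label{thm:main2}
Let $0<a_1<\dots<a_N$ and $m_1\ge\dots\ge m_N\ge1$. For independent
$Y_i\sim\mathrm{Binomial}(m_i,\frac12)$,
\begin{align*}
a_1Y_1+a_2Y_2+\dots+a_NY_N\prec Y_1+2Y_2+\dots+NY_N.
\end{align*}
\end{thm}

We prove this from scratch as well. Here the argument is a shortening of Proctor's method
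\cite{Pro82}, not a new method.

Section~\ref{sec:entropy} records the entropy inequalities that follow from the two theorems.
Section~\ref{sec:background} compares our proofs with earlier ones and credits the ideas we borrow.
Theorems~\ref{thm:main1} and~\ref{thm:main2} are proved in Sections~\ref{sec:proof1}
and~\ref{sec:proof2}, which are independent of each other and use no cited result.

\section{Applications to R\'enyi Entropy Inequalities}\label{sec:entropy}

If $X$ has mass function $f$, its R\'enyi entropy of order $\alpha$ is
$H_\alpha(X)=\frac1{1-\alpha}\log\sum_x f(x)^\alpha$, with the values at $\alpha=0,1,\infty$
defined as limits. The link with majorization is classical.

\begin{lem}[{\cite[Proposition 3.C.1]{MOA11}}]\label{lem:convex}
If $X\prec Y$ have mass functions $f$ and $g$, and $\Phi$ is convex on $[0,1]$ with $\Phi(0)=0$,
then $\sum_x\Phi(f(x))\le\sum_x\Phi(g(x))$.
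\end{lem}

Taking $\Phi(t)=-t^\alpha$ for $0<\alpha<1$ and $\Phi(t)=t^\alpha$ for $\alpha>1$, and passing to
limits, gives the corresponding entropy comparisons.

\begin{prop}[\cite{MWW19}]
Under the hypotheses of Theorems~\ref{thm:main1} and~\ref{thm:main2} respectively,
for every $\alpha\in[0,\infty]$,
\begin{align*}
H_\alpha\Big(\sum_i X_i\Big)\ge H_\alpha\Big(\sum_i X_i^{\#}\Big),
\qquad
H_\alpha\Big(\sum_i a_iY_i\Big)\ge H_\alpha\Big(\sum_i iY_i\Big).
\end{align*}
\end{prop}

\section{Background on Earlier Proofs}\label{sec:background}

\subsection{Products of weighted chains}

The proof of Theorem~\ref{thm:main1} in \cite{MWW19} quotes two results. One is the product theorem
of Harper \cite{Har74} and Hsieh and Kleitman \cite{HK73}: normalized matching together with
log-concave level weights is preserved under products of posets. The other is that normalized
matching implies the strong Sperner property \cite{Eng97}. Williams \cite{Wil24} gives a compact
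recent proof of the product theorem. It uses a flow theorem of Kleitman, an inequality between
consecutive levels of a product of two factors, and the log-concavity of convolutions, which is
needed to pass to $N$ factors.

Another route goes through Efron's theorem \cite{Efr65}, by which independent log-concave variables
conditioned on their sum increase stochastically with the sum. One glues monotone couplings of these
conditional laws into a random maximal chain, and then counts as in Lubell's proof \cite{Lub66} of
Sperner's theorem. Yehuda and Yehudayoff \cite{YY25} construct such a chain explicitly for Bernoulli
variables. Cator and Ferrari \cite{CF25} obtain the stochastic ordering from the invariant measure of
a coupled pair of zero-range processes, and theirs is the closest argument to ours that we know.

The proof in Section~\ref{sec:proof1} needs no conditional laws, random chains, flows, induction on
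$N$, or ergodic theory of Markov chains. It does not even use that convolution preserves log-concavity.
Its ingredients are familiar. The moves are those of Metropolis et al.\ \cite{Met53}, and their
monotonicity is the attractiveness known for zero-range dynamics \cite{And82,CF25}. Proving
inequalities by monotone dynamics goes back to Holley \cite{Hol74}, and composing update maps until
they coalesce recalls Propp and Wilson \cite{PW96}. The step we have not seen elsewhere is to apply
the moves to a maximizer, which is what makes the rest of the machinery unnecessary.

\subsection{The Erd\H{o}s--Moser poset}

Theorem~\ref{thm:main2} is deduced in \cite{MWW19} from the Peck property of the poset $M(n)$
\cite{Sta80,Pro82} and the product theorem for Peck posets \cite{PSS80}.
Section~\ref{sec:proof2} keeps Proctor's $\mathfrak{sl}_2$ operator but bounds a level set directly
by the dimension of its kernel, in the spirit of Watanabe's bound for the Dilworth number \cite{Wat87}.
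To pass from one value to $k$ values we adjoin a $k$-element chain. This device is standard in Sperner
theory \cite{Sak79}, and a probabilistic form of it appears in \cite{MM25}.

\section{Proof of Theorem \ref{thm:main1}}\label{sec:proof1}

Let $\xi_i(0)<\dots<\xi_i(n_i)$ be the support of $X_i$, and let $f_i$ be the mass function of
$X_i^{\#}$. The vector $U=(X_1^{\#},\dots,X_N^{\#})$ has mass function $w(x)=\prod_i f_i(x_i)$,
which is positive exactly on the box $B=\prod_i\{0,\dots,n_i\}$.
Write $|x|=x_1+\dots+x_N$, and let $e_1,\dots,e_N$ be the unit vectors.
Call $T:B\to\R$ \emph{strictly increasing} if $T(x)<T(x+e_l)$ whenever $x$ and $x+e_l$ lie in $B$.

For $i\ne j$ and $0<u\le1$, define $\sigma_{ij}^u:B\to B$ by
\begin{align*}
\sigma_{ij}^u(x)=
\begin{cases}
x-e_i+e_j & \text{if } w(x-e_i+e_j)\ge u\,w(x),\\
x & \text{otherwise.}
\end{cases}
\end{align*}
In the first case we say that $x$ \emph{moves}.

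\begin{lem}\label{lem:moves}
Fix $i\ne j$.
\begin{enumerate}
\item[(a)] If $T$ is strictly increasing, then so is $T\circ\sigma_{ij}^u$ for every $u$.
\item[(b)] Independently of $U$, choose $u$ uniformly in $(0,1]$ and let $\sigma$ be
$\sigma_{ij}^u$ or $\sigma_{ji}^u$ according to a fair coin. Then $\sigma(U)$ has the same law as $U$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Write $\sigma=\sigma_{ij}^u$. A point $x\in B$ moves exactly when
\begin{align*}
\frac{f_i(x_i-1)}{f_i(x_i)}\cdot\frac{f_j(x_j+1)}{f_j(x_j)}\ge u.
\end{align*}
By log-concavity, the left side is nondecreasing in $x_i$ and nonincreasing in $x_j$.
It does not involve the other coordinates. Let $x$ and $y=x+e_l$ lie in $B$.
If both points move, or neither does, then $\sigma(y)=\sigma(x)+e_l$.
If only $y$ moves, then $l=i$, so $\sigma(y)=\sigma(x)+e_j$.
If only $x$ moves, then $l=j$, so $\sigma(y)=\sigma(x)+e_i$.
In each case $T(\sigma(x))<T(\sigma(y))$.

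(b) For $x,y\in B$ with $y-x=\pm(e_j-e_i)$,
\begin{align*}
\PP(U=x,\ \sigma(U)=y)=\tfrac12\min\{w(x),w(y)\},
\end{align*}
and for all other $x\neq y$ this probability is zero.
The joint law of $U$ and $\sigma(U)$ is therefore symmetric.
\end{proof}

\begin{prop}\label{prop:main}
If $T:B\to\R$ is strictly increasing, then $T(U)\prec|U|$.
\end{prop}

\begin{proof}
Fix a finite set $A\subset\R$. As $T$ ranges over the strictly increasing functions,
$\PP(T(U)\in A)$ takes finitely many values. Let $p$ be the largest, and call $T$ \emph{optimal}
if it attains $p$.

Let $T$ be optimal and let $\sigma$ be the random map of Lemma~\ref{lem:moves}(b).
The quantity $\PP(T(\sigma(U))\in A\mid\sigma)$ is at most $p$ by (a) and has mean $p$ by (b),
so $T\circ\sigma$ is almost surely optimal. For all $0<u\le\min_B w$, the map $\sigma_{ij}^u$ is one
and the same map $\tau_{ij}$, which transfers a unit from coordinate $i$ to coordinate $j$ whenever
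the result lies in $B$. Thus $\sigma=\tau_{ij}$ with positive probability, and
\begin{align}\label{eq:closed}
T\text{ optimal}\quad\Longrightarrow\quad T\circ\tau_{ij}\text{ optimal, for all } i\ne j.
\end{align}

Now let $\pi$ fill the first coordinate from the later ones, then the second, and so on.
That is, for $j=1,\dots,N-1$ in turn, $\pi$ applies $\tau_{ij}$ exactly $n_j$ times for each $i>j$.
Then $\pi(x)$ has the form $(n_1,\dots,n_{l-1},r,0,\dots,0)$ and has coordinate sum $|x|$,
so it depends only on $|x|$. By \eqref{eq:closed}, $T\circ\pi$ is optimal, and we can write
$T(\pi(x))=g(|x|)$. Since $T\circ\pi$ is strictly increasing, so is $g$. Hence
\begin{align*}
p=\PP\big(|U|\in g^{-1}(A)\big)\qquad\text{with}\qquad |g^{-1}(A)|\le|A|,
\end{align*}
which gives \eqref{eq:maj}.
\end{proof}

Theorem~\ref{thm:main1} is the case $T(x)=\xi_1(x_1)+\dots+\xi_N(x_N)$. \qed

\medskip
The extension to infinite supports mentioned in \cite{MWW19} follows at once. Suppose that the
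support of each $X_i$ is listed in increasing order by an interval of $\Z$, and that the index
$X_i^{\#}$ is log-concave. Conditioning $U$ on a finite box $B$ of positive probability preserves
independence and log-concavity, so for each finite $A$,
\begin{align*}
\PP(T(U)\in A,\ U\in B)\le\sup_{|C|\le|A|}\PP(|U|\in C).
\end{align*}
Now let $B$ increase to the whole support of $U$.

\section{Proof of Theorem \ref{thm:main2}}\label{sec:proof2}

Let $\Omega$ be a finite set with functions $\rho:\Omega\to\Z$ and $T:\Omega\to\R$, and regard
$\Omega$ as an orthonormal basis of $\R^\Omega$. Call $(\Omega,\rho,T)$ a \emph{ladder of height $h$}
if there is a linear operator $E$ on $\R^\Omega$ such that, for every $\omega\in\Omega$,
\begin{enumerate}
\item[(i)] $E\omega$ is a linear combination of elements $\omega'$ with
$\rho(\omega')=\rho(\omega)+1$ and $T(\omega')>T(\omega)$;
\item[(ii)] $(E^*E-EE^*)\,\omega=(h-2\rho(\omega))\,\omega$.
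\end{enumerate}
A Cartesian product of two ladders is a ladder: add the functions $\rho$, the functions $T$ and the
heights, and use the operator $E\otimes I+I\otimes E'$.

\begin{lem}\label{lem:kernel}
In a ladder of height $h$, we have $|\{T=t\}|\le|\{\rho=\lfloor h/2\rfloor\}|$ for every $t\in\R$.
\end{lem}

\begin{proof}
By (i), $E$ maps the span of $\{T\ge t\}$ into the span of $\{T>t\}$, so
$|\{T=t\}|\le\dim\ker E$.

Let $V_r$ be the span of $\{\rho=r\}$, and put $s=\lfloor h/2\rfloor$.
By (ii), $\|Ev\|^2-\|E^*v\|^2=(h-2r)\|v\|^2$ for $v\in V_r$.
Hence $E:V_r\to V_{r+1}$ is injective for $r<s$. For $r\ge s$ it is surjective, because
$E^*$ is then injective on $V_{r+1}$. Therefore
\[
\dim\ker E=\sum_{r\ge s}(\dim V_r-\dim V_{r+1})=\dim V_s. \qedhere
\]
\end{proof}

\begin{lem}\label{lem:ladders}
The following are ladders.
\begin{enumerate}
\item[(a)] $\Omega=\{0,\dots,k-1\}$, with $\rho(r)=r$ and any strictly increasing $T$.
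The height is $k-1$.
\item[(b)] $\Omega=\{0,1\}^n$ for $1\le n\le N$, with $\rho(x)=\sum_i ix_i$ and $T(x)=\sum_i a_ix_i$.
The height is $n(n+1)/2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $E$ send the basis element $r$ to $\sqrt{(r+1)(k-1-r)}$ times the basis element $r+1$,
and send $k-1$ to zero. Then (i) is clear, and (ii) is the identity
$(r+1)(k-1-r)-r(k-r)=k-1-2r$.

(b) Let $E_0$ change $x_1=0$ to $x_1=1$. For $1\le i<n$, let $E_i$ change $(x_i,x_{i+1})=(1,0)$
to $(0,1)$. Each operator annihilates the basis elements to which its rule does not apply. Put
\begin{align*}
E=\sum_{i=0}^{n-1}\sqrt{c_i}\,E_i,\qquad c_0=\frac{n(n+1)}2,\qquad
c_i=n(n+1)-i(i+1)\quad(1\le i\le n).
\end{align*}
Each change raises $\rho$ by $1$ and raises $T$ by $a_1$ or by $a_{i+1}-a_i$, so (i) holds.

For $i\ne j$ we have $E_i^*E_j=E_jE_i^*$. Indeed, if $|i-j|\ge2$ the two operators act on disjoint
coordinates. If $|i-j|=1$ they change their common coordinate in the same direction, so both products
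vanish. Also, $E_i^*E_i-E_iE_i^*$ multiplies the basis element $x$ by $1-2x_1$ if $i=0$, and by
$x_i-x_{i+1}$ if $i\ge1$. So $E^*E-EE^*$ multiplies $x$ by
\begin{align*}
c_0(1-2x_1)+\sum_{i=1}^{n-1}c_i(x_i-x_{i+1})=c_0-2\sum_{i=1}^n ix_i,
\end{align*}
where we used $c_1-2c_0=-2$, $c_i-c_{i-1}=-2i$ for $i\ge2$, and $c_n=0$. This is (ii).
\end{proof}

To prove the theorem, write $Y_i$ as a sum of independent fair bits $x_{ij}$, $1\le j\le m_i$.
Since the $m_i$ are nonincreasing, the bits with a given second index $j$ are
$x_{1j},\dots,x_{\nu_j j}$, where $\nu_j=|\{i:m_i\ge j\}|$.
Thus $\sum_i a_iY_i$ and $\sum_i iY_i$ are the functions $T$ and $\rho$ of a uniformly random point of
the product ladder $\Omega=\prod_{j=1}^{m_1}\{0,1\}^{\nu_j}$.

Given $A=\{t_0>\dots>t_{k-1}\}$, take the product of $\Omega$ with the ladder of
Lemma~\ref{lem:ladders}(a) for the increasing function $r\mapsto-t_r$.
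By Lemma~\ref{lem:kernel}, there is an integer $s$ such that
\begin{align*}
|\{T\in A\}|&=|\{(\omega,r):T(\omega)-t_r=0\}|\\
&\le|\{(\omega,r):\rho(\omega)+r=s\}|=|\{s-k<\rho\le s\}|.
\end{align*}
Dividing by $|\Omega|$ gives \eqref{eq:maj} with $C=\{s-k+1,\dots,s\}$. \qed

\end{document}
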